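\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slc}{\mathrm{SL}_2(\C)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Prescribing slopes and roots of unity]{Prescribing the slopes and roots of unity\\ detected by a hyperbolic component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any finite set $S$ of at least two slopes, we construct infinitely many one-cusped hyperbolic 3--manifolds whose hyperbolic component of the character variety detects exactly the slopes in $S$. We also prescribe, at all of these slopes at once, the squares of the roots of unity that appear. At each slope they may form any finite set that contains $1$ and is closed under inversion. Thus the Newton polygon of the geometric factor of the A--polynomial can have arbitrary edge directions. A special case answers a question of Chesebro.
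\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact orientable 3--manifold with torus boundary whose interior has a complete hyperbolic metric of finite volume. The holonomy lifts to $\slc$, and the component of the character variety through the character of a lift is a curve. We call it a \textit{hyperbolic component}; it is also known as a canonical component. By work of Culler and Shalen \cite{CS}, an ideal point of this curve at which some peripheral trace has a pole detects a boundary slope of $M$. Cooper, Culler, Gillet, Long, and Shalen \cite{CCGLS} proved that the trace of the detected slope converges to $\xi+\xi^{-1}$ for a root of unity $\xi$, which is said to \textit{appear} at the ideal point. The slopes are the edge directions of the Newton polygon of a factor of the A--polynomial, and the roots of unity are the roots of its edge polynomials.

Which slopes and roots of unity can a hyperbolic component have? The set of detected slopes is finite, and it has at least two elements \cite{CS2, CGLS}. Beyond this, most of what is known comes from examples. Dunfield \cite{Du} found a punctured torus bundle whose hyperbolic components detect exactly two slopes, both with roots $\pm i$, and miss a third strict boundary slope. Leach and Petersen \cite{LP} determined the slopes detected by the hyperbolic components of a family of two-bridge knots. Ozawa and Rodr\'iguez-Viorato \cite{OR} study the related problem of realizing the numerical data of a single essential surface. We know of no earlier result that prescribes the whole set of detected slopes.

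Chesebro \cite{Ch} showed that every root of unity appears for some hyperbolic 3--manifold; his introduction also describes examples of Cooper and Long and of Kuppum and Zhang. His curves are pulled back from non-hyperbolic manifolds by degree-one maps, so they are not hyperbolic components. He asked whether all roots of unity appear on hyperbolic components.

Our main result controls the slope of every ideal point of a hyperbolic component that detects one, together with its root of unity up to sign. A basis for $\pi_1(\partial M)$ identifies the slopes on $\partial M$ with those of $\Z^2$.

\begin{thm}\label{th:main}
Let $S$ be a finite set of at least two slopes of $\Z^2$. For each $s\in S$, let $R_s$ be a finite set of roots of unity that contains $1$ and is closed under inversion. Then there are infinitely many one-cusped finite volume hyperbolic 3--manifolds $M$, each with a basis for $\pi_1(\partial M)$, such that every hyperbolic component $X$ of $M$ has the following properties.
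\begin{enumerate}
\item The set of slopes detected by ideal points of $X$ is exactly $S$.
\item For each $s\in S$, the set of all $\xi^2$, where $\xi$ appears at an ideal point of $X$ that detects $s$, is exactly $R_s$.
\end{enumerate}
\end{thm}

The squares in (2) are natural, since the sign of $\xi$ can change with the lift of the holonomy. Part (1) shows that the two known restrictions on the set of detected slopes are the only ones.

\begin{cor}\label{cor:polygon}
For a finite set $S$ of slopes of $\Z^2$, the following are equivalent.
\begin{enumerate}
\item $S$ has at least two elements.
\item $S$ is the set of slopes of the edges of the Newton polygon of the A--polynomial factor belonging to a hyperbolic component.
\item $S$ is the set of lines through the vertices of the unit ball of the Culler--Shalen norm of a hyperbolic component.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:roots}
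For every positive integer $n$, there are infinitely many one-cusped hyperbolic 3--manifolds for which every $n^{\mathrm{th}}$ root of unity appears at an ideal point of a hyperbolic component.
\end{cor}

Here is an outline of the proof. We glue four right-angled ideal antiprisms into a \textit{block} with two families of annular cusps. The holonomies of the two families satisfy an explicit algebraic relation, which near infinity is a monomial change of coordinates. We stack many blocks in levels, so that the annuli between consecutive levels join into tori, and we Dehn fill all but one of these tori. The multiplicities and filling slopes are chosen so that each monomial change of coordinates becomes the identity on $\Z^2$. Ideal points then pass through a level with their slope and root of unity intact. New ones arise only at two specified slopes per level, and a degree count shows that the ones we want do arise. Because we work with the hyperbolic structure throughout, the resulting curve is a hyperbolic component.

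Several ingredients are borrowed. Ideal antiprisms appear in Thurston's treatment of chain links \cite[Section 6.8]{Th}. Joining annular cusps along rigid punctured surfaces goes back to the belted sums of Adams \cite{Ad}. Reading ideal points from degenerating shapes follows Yoshida \cite{Yo} and Tillmann \cite{Ti}. The design of the block was suggested by the behavior of slopes on Conway spheres, studied by Ozawa \cite{Oz} and by Paoluzzi and Porti \cite{PP}.

\section{Background and notation}

\subsection{Notation}\label{sec:not}

A \textit{slope} of $\Z^2$ is a pair $\pm\sigma$ of primitive vectors. We use the rational functions
$$\Phi(x)=x+2+x^{-1}\qquad\text{and}\qquad \Psi(x)=x-2+x^{-1}.$$

Let $F$ be a function field in one variable over $\C$. We identify its places with their normalized valuations $v$. If $v(f)\geq 0$, then $\bar f\in\C$ is the value of $f$ at $v$. We write $f\sim g$ if $f/g$ has value $1$. For non-zero $f$ we have $\sum_v|v(f)|=2\deg f$ and
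\begin{equation}\label{eq:val}
-v(\Phi(f))\leq |v(f)|,\qquad -v(\Psi(f))\leq |v(f)|,
\end{equation}
with equality in both when $v(f)\neq0$.

A \textit{type} is a pair $(s,\zeta)$, where $s$ is a slope and $\zeta\in\C^\times$. We identify $(s,\zeta)$ with $(s,\zeta^{-1})$. Let $h\colon\Z^2\to F^\times$ be a homomorphism. If $v\circ h\neq0$, its kernel is generated by a primitive vector $\sigma$, and we say that $h$ \textit{has type} $\bigl(\pm\sigma,\overline{h(\sigma)}\bigr)$ \textit{at} $v$. If $v\circ h=0$, then $h$ has no type at $v$. The \textit{types of} $h$ are its types at all places.

\subsection{Character varieties and detected slopes}\label{sec:char}

Let $X(M)$ be the $\slc$ character variety of a one-cusped hyperbolic manifold $M$, and let $I_\gamma$ be the trace function of $\gamma\in\pi_1(M)$. The character of a lift of the holonomy, for either orientation of $M$, is a smooth point of $X(M)$ at which $X(M)$ has dimension one; see \cite[Chapter 5]{Th} and \cite[Appendix B]{BP}. It therefore lies on a unique component $X$, which is a hyperbolic component.

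The ideal points of $X$ are the places of $\C(X)$ at which some trace function has a pole. Suppose that $I_\gamma$ has a pole at an ideal point for some $\gamma\in\pi_1(\partial M)$. Then there is a unique slope $\pm\sigma$ for which $I_\sigma$ is finite there, and it is a boundary slope \cite{CS, CGLS}. We say that the ideal point \textit{detects} this slope, and that $\xi$ \textit{appears} if the value of $I_\sigma$ is $\xi+\xi^{-1}$.

\subsection{The A--polynomial and the Culler--Shalen norm}\label{sec:Apoly}

The eigenvalues of a basis of $\pi_1(\partial M)$ along $X$ sweep out a curve in $\C^\times\times\C^\times$. Its defining polynomial is the factor of the A--polynomial belonging to $X$. The slopes of the edges of its Newton polygon are exactly the slopes detected by $X$. Up to inversion, the roots of an edge polynomial are the roots of unity appearing at that slope. See \cite{CCGLS} or \cite[Section 2.3]{Ch}.

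The Culler--Shalen norm of $X$ is given on $\pi_1(\partial M)$ by $\|\gamma\|=\deg(I_\gamma^2-4)$. Counting poles expresses it as $\sum_\sigma c_\sigma|\det(\sigma,\gamma)|$, where $\pm\sigma$ runs over the detected slopes and every $c_\sigma$ is positive \cite[Section 1.4]{CGLS}. So the vertices of its unit ball lie exactly on the lines spanned by the detected slopes.

\subsection{Gluing ideal polyhedra}\label{sec:poly}

We use Thurston's completion theorem in the following form \cite[Sections 3.9, 3.10, 4.4, 4.5]{Th}. Glue finitely many oriented convex ideal polyhedra by orientation-reversing isometries between their faces, so that the vertex links form tori. Each link is a Euclidean polygon, defined up to similarity. Suppose that these polygons close up, with total angle $2\pi$, around an end of every edge. Then the result is a hyperbolic manifold, and each torus has a similarity structure. Let $H$ be the logarithm of the linear part of its holonomy, a homomorphism from the first homology of the torus to $\C$.

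If $H=0$, the corresponding end is a cusp. If $H(\delta)=2\pi i$ for a primitive class $\delta$, the metric completion of that end is a non-singular hyperbolic structure on the Dehn filling along $\delta$. In all cases, a peripheral element $\gamma$ has holonomy in $\mathrm{PSL}_2(\C)$ with squared trace $\Phi(e^{H(\gamma)})$.

\section{Construction of the manifolds}\label{sec:con}

\subsection{Antiprisms}

Fix an even integer $n\geq4$, and set
$$c=e^{\pi i/n},\qquad \kappa=c+c^{-1},\qquad Q(z)=z+\kappa+z^{-1}.$$
For $z$ near $i$, put $w=c(cz+1)/(z+c)$, and let $P(z)$ be the ideal polyhedron with vertices
$$p_j=c^{2j},\qquad q_j=wc^{2j}\qquad (j\in\Z/n).$$
When $z=i$, we have $\arg w=\pi/n$ and $|w|<1$, so $P(z)$ is an antiprism. For all $z$ near $i$, its faces are a \textit{top} regular ideal $n$--gon with vertices $p_j$, a \textit{bottom} one with vertices $q_j$, and the triangles
$$U_j=p_jp_{j+1}q_j,\qquad L_j=q_{j-1}q_jp_j.$$
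Its \textit{lateral} edges are $e_j=p_jq_j$ and $f_j=q_jp_{j+1}$. Multiplication by $c^2$ and the involution $\omega\mapsto w/\omega$, which exchanges $p_j$ and $q_{-j}$, are orientation-preserving symmetries. So all vertex links are similar.

\begin{lem}\label{lem:tile}
Up to a common factor, the sides of a vertex link of $P(z)$, read counterclockwise from the side in the $n$--gon, are the vectors $\kappa,\ z,\ -Q(z),\ z^{-1}$.
\end{lem}

\begin{proof}
Write $c=e^{\theta}$ and $w=e^{2t}$, so that $z=\sinh t/\sinh(\theta-t)$. The map $\omega\mapsto(\omega+1)/(\omega-1)$ sends $p_0$ to $\infty$. It sends the neighbors $p_1,p_{-1},q_{-1},q_0$ of $p_0$ to $\coth\theta$, $-\coth\theta$, $\coth(t-\theta)$, $\coth t$. Multiply these four points by $-\sinh\theta$. The first, second and fourth sides become $\kappa$, $z$ and $z^{-1}$, and the four sides sum to zero. At $z=i$ this is a counterclockwise rectangle.
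\end{proof}

In particular $P(i)$ is right-angled. We call a vertex link a \textit{tile}, and we call its four sides the \textit{base}, \textit{right side}, \textit{roof} and \textit{left side}. At $p_j$, the last three lie in $U_{j-1},L_j,U_j$. At $q_j$, they lie in $L_{j+1},U_j,L_j$. Give the tile at $p_j$ the \textit{label} $j$ and the tile at $q_j$ the label $-j$.

\subsection{Blocks}

Let $\eps=\pm1$. Take four antiprisms $P_1,\dots,P_4$ and glue their triangles in pairs as follows:
$$
\begin{array}{ll}
U_j(P_1)\leftrightarrow U_{\eps j}(P_2),\qquad & L_j(P_2)\leftrightarrow L_{-j}(P_3),\\[2pt]
U_j(P_3)\leftrightarrow U_{\eps j}(P_4), & L_j(P_4)\leftrightarrow L_{1-\eps-j}(P_1).
\end{array}
$$
Each gluing is the orientation-reversing one that matches the two $n$--gon edges. The result is a \textit{block}. It is \textit{ordinary} if $\eps=-1$ and \textit{terminal} if $\eps=1$. Following the gluings shows that the lateral edges fall into classes of four:
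$$
\begin{array}{llll}
e_j(P_1), & f_{\eps j}(P_2), & e_{-\eps j-1}(P_3), & f_{-j-\eps}(P_4);\\[2pt]
f_j(P_1), & e_{\eps j}(P_2), & f_{-\eps j-1}(P_3), & e_{-j-\eps}(P_4).
\end{array}
$$

Every gluing attaches right sides to left sides and roofs to roofs. Hence the tiles at the vertices $p_j$ form annuli, the \textit{top annuli}, each a square grid with two rows. The lower row consists of upright tiles of $P_1$ and $P_2$, alternately. The upper row consists of upside-down tiles, with $P_4$ above $P_1$ and $P_3$ above $P_2$. The boundary circles consist of bases. The tiles at the vertices $q_j$ form \textit{bottom annuli} in the same way, with $P_2,P_3,P_4,P_1$ in the roles of $P_1,P_2,P_3,P_4$.

In the lower row of a top annulus, a step to the right changes the label $j$ to $\eps(j-1)$. So an ordinary block has $n$ top annuli with two columns each, and a terminal block has two top annuli with $n$ columns each. Every block has $n$ bottom annuli with two columns each.

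The eight $n$--gons of a block are still unglued. They are joined along their edges in four pairs, which we call \textit{walls}:
\begin{itemize}
\item the top \textit{entrance} and top \textit{exit}, formed by the top faces of $(P_1,P_2)$ and of $(P_4,P_3)$;
\item the bottom entrance and bottom exit, formed by the bottom faces of $(P_2,P_3)$ and of $(P_1,P_4)$.
\end{itemize}
Each annulus runs upward from an entrance to an exit. We call the face listed first in each pair the \textit{first face}. In terms of labels, the edges of the two faces of a wall are paired by a rule $j\mapsto\pm j+\text{const}$. The sign is $+$ for the top walls of a terminal block and $-$ for all other walls.

An exit can be glued to any entrance of the same sign. Indeed, for any $b\in\Z/n$, glue the first faces by $j\mapsto b-j$. There is then a unique $b'$ for which the gluing $j\mapsto b'-j$ of the second faces respects the edge pairings. These gluings reverse orientation, and they are realized by isometries because the faces are regular. They stack the annuli, preserving the grid structure.

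A \textit{necklace} is a cyclic sequence of tops and bottoms of blocks in which each exit is glued in this way to the next entrance. Its annuli join into tori. Moving upward once around the necklace permutes the tiles along the first face of a fixed entrance. We call this permutation the \textit{return map}.

\begin{lem}\label{lem:return}
If a necklace contains an even number of bottoms of terminal blocks, its return map is a translation of $\Z/n$. Every translation can be obtained by changing one of the gluings.
\end{lem}

\begin{proof}
Crossing an annulus from first face to first face changes labels by $j\mapsto-j+\text{const}$. The only exception is a bottom annulus of a terminal block, where the rule is $j\mapsto j$. Each gluing has the form $j\mapsto b-j$ with $b$ arbitrary.
\end{proof}

\subsection{Parameters}\label{sec:param}

Let $S$ and the sets $R_s$ be as in Theorem \ref{th:main}. Call a type $(s,\zeta)$ \textit{allowed} if $s\in S$ and $\zeta\in R_s$. Choose a sequence $(s_1,\zeta_1),\dots,(s_K,\zeta_K)$ of allowed types such that
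\begin{itemize}
\item[(a)] $s_k\neq s_{k-1}$ for $2\leq k\leq K$;
\item[(b)] every allowed type occurs with an index $k\geq2$;
\item[(c)] for each $s\in S$, the last term with slope $s$ is $(s,1)$.
\end{itemize}
To find one, list one allowed type, then all allowed types, and then all types $(s,1)$. Whenever two neighbors have the same slope, insert between them a type $(s',1)$ with another slope. Note that $K\geq3$ and $\zeta_K=1$.

Represent $s_k$ by a primitive vector $\sigma_k$, with signs chosen so that
$$\Delta_k=\det(\sigma_k,\sigma_{k-1})>0\qquad(2\leq k\leq K).$$
Choose $\sigma_k'$ with $\det(\sigma_k,\sigma_k')=1$. Let $\Delta$ be a common multiple of the $\Delta_k$, and let $\ell$ be an even common multiple of the orders of the $\zeta_k$. From now on,
$$n=2\ell^2\Delta .$$
Choose positive integers $a_1,\dots,a_K$ with
\begin{equation}\label{eq:a}
e^{2\pi i a_k/\ell}=\zeta_k,\qquad a_K=\ell,\qquad a_{k-1}\geq6\Delta\, a_{k+1}\quad(2\leq k<K).
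\end{equation}
By choosing them in decreasing order of index, we can make $a_1,\dots,a_{K-1}$ as large as we like without changing $n$. Put $d_k=\ell\Delta a_k$. Then $2d_K=n$ and
\begin{equation}\label{eq:root}
(-c^{2})^{2d_k}=\zeta_k .
\end{equation}

For $2\leq k\leq K$, define homomorphisms $A_k,B_k\colon\Z^2\to2\Z$ by
$$A_k(\gamma)=\frac{2d_k}{\Delta_k}\det(\gamma,\sigma_{k-1}),\qquad B_k(\gamma)=\frac{2d_{k-1}}{\Delta_k}\det(\sigma_k,\gamma).$$
Thus $A_k(\sigma_k)=2d_k$, $B_k(\sigma_{k-1})=2d_{k-1}$, and $A_k(\sigma_{k-1})=B_k(\sigma_k)=0$. Set
\begin{align*}
r_k&=B_k(\sigma_k')=2d_{k-1}/\Delta_k &&(2\leq k\leq K),\\
r_k'&=-A_{k+1}(\sigma_k')=2d_{k+1}/\Delta_{k+1} &&(1\leq k<K),\\
m_k&=A_k(\sigma_k')-B_{k+1}(\sigma_k') &&(2\leq k<K).
\end{align*}
Finally, set $r_1=m_1=0$ and $m_K=A_K(\sigma_K')$. Every $m_k$ is even, and $m_K/2$ is even as well. By \eqref{eq:a},
\begin{equation}\label{eq:six}
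r_k\geq6r_k'\qquad(2\leq k<K).
\end{equation}

\subsection{Assembling the blocks}

For $2\leq k\leq K$, take $a_{k-1}a_k\Delta/\Delta_k$ blocks, called the blocks of \textit{level} $k$. They are ordinary for $k<K$ and terminal for $k=K$.

For each $k$ with $1\leq k<K$, arrange the tops of level $k$ and the bottoms of level $k+1$ into $a_k$ necklaces. Each necklace receives $a_{k-1}\Delta/\Delta_k$ tops, or none if $k=1$, and $a_{k+1}\Delta/\Delta_{k+1}$ bottoms. All walls involved have sign $-$. When the bottoms are terminal, their number is $\ell\Delta/\Delta_K$, which is even. By Lemma \ref{lem:return}, we can make each return map a translation of order $2\ell$.

Each resulting torus then runs $2\ell$ times around its necklace. It has two columns, and it consists of $r_k$ top annuli of level $k$ and $r_k'$ bottom annuli of level $k+1$. We call it a \textit{torus of index} $k$. Its \textit{filling curve} goes once upward around the torus and $m_k$ columns to the right. Since $m_k$ is even, this is a closed curve, and its class is primitive.

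It remains to glue the tops of level $K$. There are $r_K/2$ of them, and we place them all in one necklace. Consider the $2n$ tiles along one of its entrances. Let $\mu$ add $1$ to each label, and let $\tau$ exchange the two faces, preserving labels. These permutations commute, and a step to the right is $\nu=\tau\mu^{-1}$. Moving upward around the necklace commutes with $\nu$. So by Lemma \ref{lem:return} we can arrange that it acts on all $2n$ tiles as $\mu^{m_K/2}$. This equals $\nu^{-m_K/2}$, because $m_K/2$ is even.

The permutation $\tau$ is induced by an orientation-preserving automorphism of the wall. We compose the gluing at this entrance with that automorphism. Moving upward around the necklace now acts as $\tau\nu^{-m_K/2}$. This exchanges the two orbits of $\nu$, and its square is $\nu^{-m_K}$. So we obtain a single torus, with $n$ columns and $r_K$ annuli. Its first homology has a basis consisting of a horizontal circle, directed to the right, and a curve that goes upward through all $r_K$ annuli and $m_K$ columns to the right. We identify these two classes with $\sigma_K$ and $\sigma_K'$.

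All faces are now glued. The resulting manifold is orientable. It is connected, because every block of level $k<K$ shares a necklace with a block of level $k+1$. Let $M$ be obtained by Dehn filling each torus of index $k<K$ along its filling curve. Then $M$ has one boundary torus, and we have identified $\pi_1(\partial M)$ with $\Z^2$.

\section{The manifolds are hyperbolic}\label{sec:hyp}

Give the antiprisms of a block the shapes $P_j=P(z_j)$, with each $z_j$ near $i$. Write $Q_j=Q(z_j)$ and
$$x=-z_1z_2,\qquad y=-z_2z_3,\qquad T=Q_1/Q_4,\qquad T'=Q_2/Q_1.$$
These four quantities are near $1$, and we use their principal logarithms. Consider the equations
\begin{equation}\label{eq:block}
z_1z_2z_3z_4=1,\qquad Q_1Q_3=Q_2Q_4 .
\end{equation}
The cyclic shift $(z_1,z_2,z_3,z_4)\mapsto(z_2,z_3,z_4,z_1)$ preserves them. On their solutions it acts by
\begin{equation}\label{eq:shift}
(x,y,T,T')\mapsto(y,x^{-1},T',T^{-1}).
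\end{equation}

\begin{lem}\label{lem:block}
Suppose \eqref{eq:block} holds. Then the tiles close up around all lateral edges of the block. Develop a top annulus and direct its boundary segments from left to right. A step to the right multiplies a segment by $x$, and crossing the annulus upward multiplies it by $T$. For a bottom annulus the factors are $y$ and $T'$.

Near $(i,i,i,i)$, the solutions of \eqref{eq:block} form a smooth surface with coordinates $\log x$ and $\log y$. Up to terms of second order in these coordinates,
$$\log T=\frac{2i}{\kappa}\log x\qquad\text{and}\qquad\log T'=\frac{2i}{\kappa}\log y.$$
\end{lem}

\begin{proof}
Develop the lower row of a top annulus, starting from a tile of $P_1$ with sides $\kappa,z_1,-Q_1,z_1^{-1}$. The left side of each tile is the negative of the right side of the previous one. So successive tiles are scaled by $1,x,x^2,\dots$. Matching roofs, the tiles above them are scaled by $-Q_1/Q_4$, $-xQ_2/Q_3$, $-x^2Q_1/Q_4,\dots$. These upside-down tiles fit together if successive scale factors have ratio $-1/(z_3z_4)$. This follows from \eqref{eq:block}, which gives $Q_2/Q_3=T$ and $-1/(z_3z_4)=x$. The angle sums are $2\pi$ by continuity from the right-angled case. The bottom annuli are handled by the cyclic shift.

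Put $z_j=ie^{t_j}$. To first order, $Q_j=\kappa+2it_j$, and \eqref{eq:block} reads $t_3=-t_1$, $t_4=-t_2$. Then $\log x=t_1+t_2$ and $\log y=t_2-t_1$, and the remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:rel}
On this surface, with $z=z_1$,
\begin{align}
\kappa\,(yz+x/z)&=(x-1)(y-1),\label{eq:R}\\
\Psi(T)\bigl(\Psi(x)+\kappa^2\bigr)&=-\Phi(y)\Psi(x),\label{eq:top}\\
\Psi(T')\bigl(\Psi(y)+\kappa^2\bigr)&=-\Phi(x)\Psi(y).\label{eq:bot}
\end{align}
\end{lem}

\begin{proof}
We have $z_2=-x/z$, $z_3=yz/x$ and $z_4=-1/(yz)$. Expanding gives
$$Q_1Q_3-Q_2Q_4=\frac{(1+x)(1+y)}{xy}\Bigl(\kappa(yz+x/z)-(x-1)(y-1)\Bigr),$$
which proves \eqref{eq:R}. Put
$$g=z+\frac1{yz},\qquad G_1=y-1+\kappa yz,\qquad G_2=y-1-\frac{\kappa}{z}.$$
Equation \eqref{eq:R} says that $x=G_1/G_2$. Also $G_1-G_2=\kappa yg$, so $\Psi(x)=\kappa^2y^2g^2/(G_1G_2)$. Expanding again gives
$$Q_1-Q_4=(1+y)g\qquad\text{and}\qquad Q_1Q_4=-yg^2-G_1G_2/y.$$
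The first of these yields $\Psi(T)Q_1Q_4=\Phi(y)\,yg^2$. The second yields $\Psi(x)Q_1Q_4=-yg^2(\Psi(x)+\kappa^2)$. Together they prove \eqref{eq:top}. Applying \eqref{eq:shift} to \eqref{eq:top} proves \eqref{eq:bot}.
\end{proof}

Let $u_1,\dots,u_K$ be small complex numbers and put $x_k=e^{u_k}$. Give every block of level $k$ the shape with
$$(x,y)=(x_k,x_{k-1}),$$
and write $T_k$ and $T_k'$ for its values of $T$ and $T'$. Along every glued wall, the rows of tiles on the two sides have the same horizontal factor. So the tiles also close up around the edges of the $n$--gons. By Lemma \ref{lem:block}, the condition $H=2\pi i$ on the filling curves of index $k$ is
\begin{equation}\label{eq:fill}
r_k\log T_k+r_k'\log T'_{k+1}+m_ku_k=2\pi i\qquad(1\leq k<K),
\end{equation}
where the first term is absent for $k=1$. On $\partial M$, the linear part $e^H$ of the holonomy sends $\sigma_K$ to $x_K^n$ and $\sigma_K'$ to $x_K^{m_K}T_K^{r_K}$. That is,
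\begin{equation}\label{eq:hol}
e^{H(\gamma)}=x_K^{A_K(\gamma)}\,T_K^{B_K(\gamma)}\qquad(\gamma\in\Z^2).
\end{equation}

\begin{prop}\label{prop:hyp}
If $a_1,\dots,a_{K-1}$ are sufficiently large, then \eqref{eq:fill} has a solution $u_1,\dots,u_{K-1}$ that depends holomorphically on $u_K$ near $0$. It defines a holomorphic family of representations $\pi_1(M)\to\mathrm{PSL}_2(\C)$. At $u_K=0$, the representation is the holonomy of a complete finite volume hyperbolic structure on the interior of $M$. The volume tends to infinity with $a_1$.
\end{prop}

\begin{proof}
Put $C_k=m_k+\frac{2i}{\kappa}(r_k+r_k')$. Since $m_k$ is real and $0<\kappa<2$, we have $|C_k|\geq r_k+r_k'$. By Lemma \ref{lem:block}, dividing \eqref{eq:fill} by $C_k$ turns it into
$$u_k=2\pi i/C_k+g_k(u_1,\dots,u_K).$$
The functions $g_k$ are holomorphic and vanish to second order at the origin, with bounds that depend only on $n$. Choose $\delta>0$, depending only on $n$, so that the following hold on the polydisc $|u_j|\leq\delta$: Lemma \ref{lem:block} applies, the antiprisms are convex with volume bounded below, and each $g_k$ has Lipschitz constant at most $1/2$ for the maximum norm.

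When $a_1,\dots,a_{K-1}$ are large, so are $r_1'$ and $r_2,\dots,r_{K-1}$; here we use $K\geq3$. Then $2\pi/|C_k|\leq\delta/2$ for all $k<K$. The contraction mapping theorem gives a unique solution in the polydisc for each $|u_K|<\delta$, and it is holomorphic in $u_K$.

By Section \ref{sec:poly}, completing the ends of index $k<K$ gives a hyperbolic structure on the interior of $M$. At $u_K=0$, equation \eqref{eq:top} gives $T_K=1$. So $H=0$ on $\partial M$, and the structure is complete. Its volume is the sum of the volumes of the antiprisms, whose number tends to infinity with $a_1$.
\end{proof}

\section{$M$ has the prescribed slopes and roots}\label{sec:ideal}

Fix parameters as in Proposition \ref{prop:hyp}. Regard the shapes of all the antiprisms as germs of holomorphic functions of $u_K$ at $0$, and let $F$ be the field that they generate over $\C$.

No $x_k$ is identically $1$. This is clear for $k=K$. For $k<K$, the identity $x_k=1$ would make every term on the left of \eqref{eq:fill} vanish, by \eqref{eq:top} and \eqref{eq:bot}. For $k=1$, equation \eqref{eq:fill} says that
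\begin{equation}\label{eq:first}
T_2'=e^{2\pi i/r_1'},
\end{equation}
a constant. It differs from $\pm1$ because $r_1'\geq4$. Now apply \eqref{eq:bot}, \eqref{eq:R} and \eqref{eq:fill} one level at a time. They show that all the shapes are algebraic over $\C(x_1)$. Since $x_K$ is not constant, $F$ is a function field in one variable and $x_1$ is not constant.

For $2\leq k\leq K$, define homomorphisms $h_k^\pm\colon\Z^2\to F^\times$ by
$$h_k^+(\gamma)=x_k^{A_k(\gamma)}\,T_k^{B_k(\gamma)},\qquad h_k^-(\gamma)=(T_k')^{A_k(\gamma)}\,x_{k-1}^{B_k(\gamma)}.$$
By \eqref{eq:hol}, $h_K^+$ is the linear part of the holonomy on $\partial M$. Our choice of filling curves gives
\begin{equation}\label{eq:match}
h_k^+=h_{k+1}^-\qquad(2\leq k<K).
\end{equation}
Indeed, both sides send $\sigma_k$ to $x_k^{2d_k}$. Their ratio at $\sigma_k'$ is $T_k^{r_k}(T_{k+1}')^{r_k'}x_k^{m_k}$, which is $1$ by \eqref{eq:fill}.

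The values of $A_2$ are multiples of $r_1'$. So \eqref{eq:first} gives $h_2^-(\gamma)=x_1^{B_2(\gamma)}$, and the only type of $h_2^-$ is $(s_2,1)$. We now follow the types from one level to the next.

\subsection{Passing through a level}

In this subsection we fix $k$ and a place $v$ of $F$. We write $x,y,T,T'$ for $x_k,x_{k-1},T_k,T_k'$.

\begin{lem}\label{lem:corner}
If $v(x)\neq0$ and $v(y)\neq0$, then there is a sign $e=\pm1$ such that $T\sim-y^{e}$ and $T'\sim-x^{e}$.
\end{lem}

\begin{proof}
The shift \eqref{eq:shift} preserves the conclusion, with $e$ replaced by $-e$. It also permutes the four possible sign patterns of $(v(x),v(y))$ cyclically. So we may assume that $v(x)<0$ and $v(y)<0$.

Put $\alpha=z/x$ and $\beta=1/(yz)$. Then $Q_1=Q(z)$, $Q_2=Q(-\alpha)$ and $Q_4=Q(-\beta)$. By \eqref{eq:R}, $\alpha+\beta\sim1/\kappa$, and we also have $v(\alpha\beta)>0$. So one of $\alpha,\beta$ has value $1/\kappa$ and the other has value $0$. Note that $Q(-1/\kappa)=-1/\kappa$.

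If $\alpha\sim1/\kappa$, then $z\sim x/\kappa$. Hence $Q_1\sim z$, $Q_2\sim-1/\kappa$ and $Q_4\sim-yz$. This gives $T\sim-1/y$ and $T'\sim-1/x$.

If $\beta\sim1/\kappa$, then $z\sim\kappa/y$. Hence $Q_1\sim1/z$, $Q_2\sim-x/z$ and $Q_4\sim-1/\kappa$. This gives $T\sim-y$ and $T'\sim-x$.
\end{proof}

\begin{lem}\label{lem:pass}
\leavevmode
\begin{enumerate}
\item If $h_k^+$ has a type at $v$, then either $h_k^-$ has the same type at $v$, or the type is $(s_{k-1},1)$ or $(s_k,\zeta_k)$.
\item If $h_k^-$ has a type at $v$, then either $h_k^+$ has the same type at $v$, or the type is $(s_k,1)$ or $(s_{k-1},\zeta_{k-1})$.
\item If $v(x)\neq0$ and $v(y)=0$, then $h_k^+$ has type $(s_{k-1},\bar y^{\,2d_{k-1}})$ at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
We consider four cases.

\textit{Case 1: $v(x)\neq0$ and $v(y)\neq0$.} The values of $A_k$ and $B_k$ are even, so Lemma \ref{lem:corner} gives $h_k^+(\gamma)\sim h_k^-(\gamma)^e$ for every $\gamma$. Thus $h_k^+$ and $h_k^-$ have the same type.

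\textit{Case 2: $v(x)\neq0$ and $v(y)=0$.} Here $\Psi(x)$ has a pole. By \eqref{eq:top}, $\Psi(T)$ is finite, with value $-\Phi(\bar y)$. So $v(T)=0$ and $\bar T=-\bar y^{\pm1}$. The kernel of $v\circ h_k^+$ is generated by $\sigma_{k-1}$, and $h_k^+(\sigma_{k-1})=T^{2d_{k-1}}$. This proves (3).

If $v(T')\neq0$, then $h_k^-$ has the same type, because $h_k^-(\sigma_{k-1})=y^{2d_{k-1}}$. If $v(T')=0$, then $h_k^-$ has no type. In that event the left side of \eqref{eq:bot} is finite while $\Phi(x)$ has a pole. So $\bar y=1$, and the type of $h_k^+$ is $(s_{k-1},1)$.

\textit{Case 3: $v(x)=0$ and $v(y)\neq0$.} Argue as in Case 2, exchanging \eqref{eq:top} and \eqref{eq:bot}. We find that $h_k^-$ has type $(s_k,\bar x^{\,2d_k})$. Either $h_k^+$ has the same type, or $h_k^+$ has no type and $\bar x=1$.

\textit{Case 4: $v(x)=v(y)=0$.} If $h_k^+$ has a type, then $v(T)\neq0$, so $\Psi(T)$ has a pole. By \eqref{eq:top}, the function
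\begin{equation}\label{eq:factor}
\Psi(x)+\kappa^2=(x+c^2)(x+c^{-2})/x
\end{equation}
vanishes at $v$. By \eqref{eq:root}, the type is $(s_k,\zeta_k)$. In the same way, \eqref{eq:bot} shows that the only possible type of $h_k^-$ is $(s_{k-1},\zeta_{k-1})$.
\end{proof}

\subsection{Existence of the new ideal points}

Let $Z_k$ be the set of places at which $\Psi(x_k)+\kappa^2$ vanishes. By \eqref{eq:factor}, these are the places with $\bar x_k=-c^{\pm2}$.

\begin{lem}\label{lem:birth}
For $2\leq k<K$, some $v\in Z_k$ has $v(x_{k+1})\neq0$. Some $v\in Z_K$ has $v(T_K)\neq0$.
\end{lem}

\begin{proof}
Write $D_k=\deg x_k$. For $v\in Z_k$, put $w_v=v(\Psi(x_k)+\kappa^2)$. These numbers sum to $2D_k$. The function $\Psi(x_k)$ is finite and non-zero at every $v\in Z_k$. So \eqref{eq:top} and \eqref{eq:val} give
\begin{equation}\label{eq:lowT}
|v(T_k)|\geq w_v-v\bigl(\Phi(x_{k-1})\bigr)\qquad(v\in Z_k).
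\end{equation}
We prove by induction on $k\geq2$ that
\begin{equation}\label{eq:ind}
\sum_{v\in Z_k}|v(T_k)|\geq D_k>0 .
\end{equation}

Let $k=2$. By \eqref{eq:bot},
$$\Phi(x_2)=-\Psi(T_2')\bigl(1+\kappa^2/\Psi(x_1)\bigr),$$
where $\Psi(T_2')$ is a non-zero constant. So $D_2=D_1>0$. Suppose that $v\in Z_2$ and $\bar x_1=-1$. Evaluating the last equation at $v$ gives $4-\kappa^2=-\Psi(T_2')(1-\kappa^2/4)$. This forces $T_2'=-1$, which is false. Hence $v(\Phi(x_1))\leq0$ for every $v\in Z_2$, and \eqref{eq:lowT} gives \eqref{eq:ind}.

Now assume \eqref{eq:ind} for some $k<K$, and let $v\in Z_k$. Since $v(x_k)=0$, equations \eqref{eq:fill} and \eqref{eq:six} give $|v(T'_{k+1})|\geq6|v(T_k)|$. Equation \eqref{eq:bot} at level $k+1$ gives
$$v\bigl(\Phi(x_{k+1})\bigr)=v\bigl(\Psi(T_{k+1}')\bigr)+w_v.$$
Therefore $|v(x_{k+1})|\geq|v(T'_{k+1})|-w_v$. This follows from \eqref{eq:val} if $v(T'_{k+1})\neq0$, and it is trivial otherwise. Summing over $Z_k$,
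$$\sum_{v\in Z_k}|v(x_{k+1})|\geq6D_k-2D_k=4D_k>0 .$$
This proves the first assertion of the lemma for this $k$. It also shows that $D_{k+1}\geq2D_k$. The function $\Phi(x_k)$ has $2D_k$ zeros, counted with multiplicity. So summing \eqref{eq:lowT} at level $k+1$ gives
$$\sum_{v\in Z_{k+1}}|v(T_{k+1})|\geq2D_{k+1}-2D_k\geq D_{k+1}.$$
This completes the induction. The second assertion follows from \eqref{eq:ind} with $k=K$.
\end{proof}

\begin{prop}\label{prop:types}
The types of $h_K^+$ are exactly the allowed types.
\end{prop}

\begin{proof}
The only type of $h_2^-$ is $(s_2,1)$, which is allowed. By Lemma \ref{lem:pass}(1) and \eqref{eq:match}, each level introduces only allowed types. So every type of $h_K^+$ is allowed.

Conversely, let $(s,\zeta)$ be allowed, and let $k$ be the last index at which it occurs in our sequence. By (b), $k\geq2$. If $k=K$, Lemma \ref{lem:birth} gives a place $v\in Z_K$ with $v(T_K)\neq0$. By \eqref{eq:root}, $h_K^+$ has type $(s_K,\zeta_K)$ there.

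If $k<K$, Lemma \ref{lem:birth} gives $v\in Z_k$ with $v(x_{k+1})\neq0$. By Lemma \ref{lem:pass}(3) and \eqref{eq:root}, $h_{k+1}^+$ has type $(s_k,\zeta_k)=(s,\zeta)$ at $v$. Suppose that $h_j^+=h_{j+1}^-$ has this type at $v$, where $k<j<K$. By Lemma \ref{lem:pass}(2), so does $h_{j+1}^+$, unless $(s,\zeta)$ is $(s_j,\zeta_j)$ or $(s_{j+1},1)$. The first possibility contradicts the choice of $k$. So does the second, since by (c) the type $(s,1)$ would then occur with an index at least $j+1$. By induction, $h_K^+$ has type $(s,\zeta)$ at $v$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:hyp}, the construction gives one-cusped hyperbolic manifolds $M$ of arbitrarily large volume, and hence infinitely many of them. Fix one, and let $X$ be a hyperbolic component. Complex conjugation of characters exchanges the two orientations, preserves detected slopes, and inverts roots of unity. So we may assume that $X$ contains the character of a lift of our representation at $u_K=0$.

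This lift extends to the family of Proposition \ref{prop:hyp}, because the sign with which each relator holds is locally constant. For small $u_K$, the resulting characters lie in $X$, by Section \ref{sec:char}. They are not constant, so they are Zariski dense in $X$. This embeds $\C(X)$ in the field of meromorphic germs at $u_K=0$. By \eqref{eq:hol},
$$I_\gamma^2=\Phi\bigl(h_K^+(\gamma)\bigr)\qquad(\gamma\in\Z^2).$$

Let $E$ be the field generated over $\C$ by these functions. Both $\C(X)$ and $F$ are finite extensions of $E$, so every place of $E$ extends to each of them. Take a place of $\C(X)$ and a place $v$ of $F$ that lie over the same place of $E$. Then $I_\gamma$ has a pole at the first exactly when $v(h_K^+(\gamma))\neq0$. So the first is an ideal point detecting a slope exactly when $h_K^+$ has a type $(\pm\sigma,\zeta)$ at $v$, and the detected slope is then $\pm\sigma$. If $\xi$ appears there, then $\Phi(\xi^2)=\Phi(\zeta)$, so $\xi^2=\zeta^{\pm1}$. The theorem now follows from Proposition \ref{prop:types}.
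\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polygon}]
By Section \ref{sec:Apoly}, each of (2) and (3) says that $S$ is the set of slopes detected by a hyperbolic component. Such a set has at least two elements \cite{CS2, CGLS}. The converse is Theorem \ref{th:main}, with every $R_s=\{1\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:roots}]
Let $S$ consist of the slopes of a basis of $\Z^2$, and let both sets $R_s$ be the group of $n^{\mathrm{th}}$ roots of unity. Take $M$ and $X$ as in Theorem \ref{th:main}. By duality, the map $H_1(\partial M;\Z/2)\to H_1(M;\Z/2)$ is non-zero. So there is a homomorphism $\phi\colon\pi_1(M)\to\{\pm1\}$ with $\phi(\sigma)=-1$ for one of the two basis vectors $\sigma$. Multiplying characters by $\phi$ carries $X$ to a hyperbolic component $X'$ and changes the sign of $I_\sigma$.

If $\xi^n=1$, the theorem shows that $\xi$ or $-\xi$ appears at an ideal point of $X$ detecting $\pm\sigma$. Hence $\xi$ appears on $X$ or on $X'$.
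\end{proof}

\section{An example with fifth roots}

Let $\alpha=(1,0)$ and $\beta=(0,1)$. We ask for exactly these two slopes, with $R_\alpha=\{1,e^{\pm2\pi i/5}\}$ and $R_\beta=\{1\}$. The sequence
$$(\beta,1),\quad(\alpha,e^{2\pi i/5}),\quad(\beta,1),\quad(\alpha,1)$$
satisfies (a)--(c). Take $(\sigma_1,\dots,\sigma_4)=(\beta,\alpha,-\beta,-\alpha)$, and take $\sigma_k'=\sigma_{k-1}$ for $k\geq2$. Then every $\Delta_k$ is $1$ and every $m_k$ is $0$. We may use $\Delta=1$ and $\ell=10$, so the antiprisms have $200$--gonal faces and $a_4=10$. The other parameters are large integers with
$$a_1\equiv a_3\equiv0,\qquad a_2\equiv2\pmod{10},\qquad a_1\geq6a_3,\qquad a_2\geq60 .$$
The filling equations \eqref{eq:fill} become
$$20a_2\log T_2'\ =\ 20a_1\log T_2+20a_3\log T_3'\ =\ 20a_2\log T_3+200\log T_4'\ =\ 2\pi i .$$
The boundary holonomy sends $\alpha$ to $x_4^{-200}$ and $\beta$ to $T_4^{-20a_3}$. The primitive fifth roots come from places with $\bar x_2=-e^{\pm\pi i/100}$, at which $\bar x_2^{\,20a_2}=e^{\pm2\pi i/5}$.

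\section{Final remarks}

The hypothesis $1\in R_s$ comes from our method. Equation \eqref{eq:fill} determines $T_{k+1}'$ only up to a root of unity, so $T'_{k+1}$ need not have value $1$ at a place where $x_k$ does. By \eqref{eq:bot}, such a place contributes the type $(s_k,1)$. We do not know whether Theorem \ref{th:main} holds for arbitrary non-empty finite sets $R_s$ closed under inversion.

We have prescribed the directions of the edges of the Newton polygon, but not their lengths. It remains open whether every norm on $\R^2$ with a rational polygon as unit ball is a multiple of the Culler--Shalen norm of a hyperbolic component.

Finally, the theorem concerns only hyperbolic components. Our manifolds may have further boundary slopes, and other components may detect them. We do not know whether every finite set of at least two slopes is the set of all boundary slopes of a one-cusped hyperbolic manifold. That would be a converse to Hatcher's finiteness theorem \cite{Ha}.

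\end{document}
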